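\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proofof}[1]{\begin{IEEEproof}[Proof of #1]}{\end{IEEEproof}}
\newcommand{\hC}{\hat{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Pe}{P_{\mathrm{e}}}
\newcommand{\hb}{h_{\mathrm{b}}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The Exact Penalty of a Linear Code in Lossless Joint Source-Channel Coding for Multiple-Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The lossless joint source-channel coding (JSCC) scheme of Yang, Chen, and Qiu for multiple-access channels (MACs) is known to be limit-approaching when its linear code has a good joint spectrum. In this paper, that sufficient condition is replaced by a necessary and sufficient one. It is shown that, for every randomly interleaved linear code over finite abelian groups, the worst noise of a given entropy rate is memoryless, up to side information and a constant offset. Hence each code has a ``defect,'' defined by point-to-point memoryless tests, which is its exact penalty over all correlated general sources and general MACs under the block error criterion. For binary codes, Bernoulli sources and binary symmetric channels are the only tests needed. As a consequence, limit-approaching generator matrices may be sparse: an average row weight of $\omega(\ln n)$ is necessary and can be attained. It is further proved that interleaved and dithered Reed--Muller codes, less one information bit, achieve the information rate of every channel, with arbitrary memory.
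\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{eparate} source and channel coding is in general suboptimal when correlated sources share a multiple-access channel (MAC) \cite{CES}. For general sources and channels, the limit of lossless joint source-channel coding (JSCC) was characterized by Iwata and Oohama \cite{IO} through information-spectrum methods \cite{Han}. Yang, Chen, and Qiu \cite{YCQ} approached this limit with a linear code, two random interleavers, a dither, and a quantizer at each terminal. Their main result is that a code with a $\delta$-asymptotically good joint spectrum incurs a penalty of at most $\delta$. They also showed that sparse generator matrices cannot have good joint spectra. Codes with good joint spectra were later constructed in \cite{YHCZQ}.

Like the channel coding criteria of \cite{SF,BB}, the spectrum condition comes from a union bound, and it does not tell us which codes actually work in the scheme. In this paper, we answer that question. We determine the exact penalty of every linear code, and we show that it is already attained on memoryless point-to-point problems, up to an unknown constant offset.

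The closest earlier results concern channel coding. \c{S}a\c{s}o\u{g}lu \cite{Sas} transferred the performance of a code from the binary symmetric channel (BSC) to other binary memoryless symmetric channels, losing a factor of the block length. Pfister and Reeves \cite[Cor.~78]{PR} obtained vanishing block error in this transfer for codes of superlogarithmic distance. Random permutations are a standard way to make errors of bounded weight look memoryless (see \cite{GS}). For channels with memory, Pfister \textit{et al.} \cite{PKCR} recently proved that scrambled Reed--Muller codes have vanishing bit error below the symmetric capacity of indecomposable finite-state channels of full rank. Our reduction gives vanishing block error and assumes nothing about the distance or symmetry of the code, or about the memory of the noise. The rest of this paper is organized as follows.

In Section \ref{sec:Threshold}, we define the threshold of a linear code by memoryless tests and state that it governs arbitrary noise. In Section \ref{sec:JSCC}, we derive the exact penalty of the JSCC scheme. Sparse matrices, systematic codes, and channel coding are discussed in Section \ref{sec:Discussion}. The proofs are collected in Section \ref{sec:Proofs}, and Section \ref{sec:Conclusion} concludes the paper.

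In the sequel, logarithms are natural, $\hb$ is the binary entropy function, and $*$ denotes convolution. All alphabets are finite, and all group alphabets have at least two elements. Limits are taken as $n\to\infty$, possibly along a subsequence, and ``w.h.p.'' means with probability tending to one.

\section{Linear Codes, Noise, and Thresholds}\label{sec:Threshold}

Fix abelian groups $G_1,\dots,G_t$, and let
$$
\Gamma=G_1^{n_1}\times\dots\times G_t^{n_t},\qquad n_k/n\to\alpha_k\in(0,\infty).
$$
The $N=\sum_k n_k$ positions fall into $t$ \emph{classes}, and $k(i)$ is the class of position $i$. Put $g=\max_k|G_k|$. Let $D$ be the subgroup of words that are constant on each class. Let $\Theta$ be uniform on $D$, and let $\Sigma$ be uniform among the permutations that preserve each class.

A \emph{code} $C$ is a sequence of random (possibly deterministic) subgroups of $\Gamma$. For noise $Z\in\Gamma$ with side information $S$, independent of $(C,\Sigma)$, let $\Pe(Z|S)$ be the least error probability in estimating $Z$ from $C$, $\Sigma$, $S$, and the coset $Z+\Sigma C$. We write $\Pe(Z)$ if there is no side information.

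A \emph{profile} is a tuple $\nu=(\nu_k)_{k=1}^t$ of distributions on $\cS\times G_k$, where $\cS$ is a finite set not depending on $n$. Its entropy rate is
$$
h(\nu)=\sum_k\alpha_k H_{\nu_k}(Z|S).
$$
A \emph{sample} of $\nu$ consists of independent pairs $(S_i,Z_i)\sim\nu_{k(i)}$. We say that $C$ \emph{passes} $\nu$ if $\Pe(Z+\Theta|S)\to0$ for a sample of $\nu$ and an independent $\Theta$. The \emph{threshold} of $C$ is
$$
r(C)=\sup\{r \mid C\text{ passes every }\nu\text{ with }h(\nu)<r\}.
$$

The following theorem is the core of this paper.

\begin{theorem}\label{th:Noise}
If $r<r(C)$, then
\begin{equation}\label{eq:Noise}
\sup_Z\Pe(Z)\to0,
\end{equation}
where $Z$ ranges over all random elements of $\Gamma$ that take at most $e^{nr}$ values. If $r>r(C)$, then \eqref{eq:Noise} fails.
\end{theorem}

In the binary case, the tests need no side information.

\begin{theorem}\label{th:Binary}
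If every $G_k$ is $\FF_2$, then $r(C)$ is unchanged when its definition is restricted to the profiles with $|\cS|=1$ and $Z_i\sim\mathrm{Bernoulli}(p_{k(i)})$, where $0<p_k\le1/2$.
\end{theorem}

\begin{remark}
The offset $\Theta$ cannot be omitted. A binary code containing the all-one word may achieve the capacity of the BSC, but no interleaver lets it distinguish the two noise words in $D$.
\end{remark}

The threshold also controls the weight distribution.

\begin{proposition}\label{pr:Weights}
Let $\Lambda_k$ be a subgroup of $G_k$, and let $w_k(e)$ count the positions $i$ of class $k$ with $e_i\notin\Lambda_k$. Suppose that $0<\rho_k<1$ and
$$
\sum_k\alpha_k\bigl(\ln|\Lambda_k|+\rho_k\ln|G_k/\Lambda_k|\bigr)<r(C).
$$
Then, with $\theta_k=(g^{\rho_k}-1)/(g-1)$,
$$
\sum_{e\in(C+D)\setminus D}\ \prod_k\theta_k^{w_k(e)}\to0\quad\text{in probability}.
$$
\end{proposition}

The proofs of these results are presented in Section \ref{subsec:ProofII}.

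\section{Lossless Joint Source-Channel Coding with Arbitrary Linear Codes}\label{sec:JSCC}

\subsection{Formulation of the Problem}

We recall the scheme of \cite[Sec.~III-C]{YCQ}. Terminal $j\in\{1,\dots,K\}$ observes $V_j\in\cV_j^n$. It has a random linear code (a homomorphism) $F_j:\cV_j^n\to\cU_j^{l_j}$, where $\cV_j$ and $\cU_j$ are abelian groups and $l_j/n\to\lambda_j\in(0,\infty)$. Let $\tilde F_j$ be $F_j$ preceded and followed by uniform interleavers, and let $\bar U_j$ be a uniform dither on $\cU_j^{l_j}$. The terminal sends
$$
X_j=q_j(V_j,U_j),\qquad U_j=\tilde F_j(V_j)+\bar U_j,
$$
where the \emph{quantizer} $q_j$ is any map into the input set of the terminal. The codes, interleavers, and dithers are independent of each other and of the sources, and they are known to the decoder.

For each $n$, the distribution of $V=(V_j)_j$, the quantizers, and the channel $W$ from $X=(X_j)_j$ to $Y$ are arbitrary. Let $\epsilon_n$ be the average probability that the maximum a posteriori decoder fails to recover $V$. For a nonempty set $A$ of terminals, define
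$$
J_A=\frac1n\ln\frac{W(Y|X)}{P(Y|X_{A^c},V_{A^c})}-\frac1n\ln\frac1{P(V_A|V_{A^c})}.
$$
The limit inferior in probability of the first term is denoted by $\underline I(X_A;Y|X_{A^c},V_{A^c})$, and the limit superior in probability of the second by $\overline H(V_A|V_{A^c})$.

A linear code $F:\cV^n\to\cU^l$ is called \emph{$\delta$-asymptotically good} in \cite{YCQ} if
\begin{equation}\label{eq:Good}
\max_{v\ne0,\,u}\Pr\{\tilde F(v)=u\}\le|\cU|^{-l}e^{n\delta+o(n)}.
\end{equation}
This is the joint spectrum condition, rewritten by \cite[Prop.~2.4]{YCQ}.

\subsection{The Exact Penalty}

The graph $\mathrm{rl}(F)=\{(v,F(v))\}$ is a code in the sense of Section \ref{sec:Threshold}, with $t=2$ and $(\alpha_1,\alpha_2)=(1,\lambda)$. We define the \emph{defect} of $F$ by
$$
\Delta(F)=\lambda\ln|\cU|-r(\mathrm{rl}(F)).
$$
The graph has $|\cU|^l$ cosets, so $\Delta(F)\ge0$ by Fano's inequality. Write $\Delta_A=\sum_{j\in A}\Delta(F_j)$.

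\begin{theorem}\label{th:Main}
(a) For arbitrary linear codes $F_1,\dots,F_K$, there is a sequence $\gamma_n\to0$, depending only on the codes, such that
$$
\epsilon_n\le\Pr\Bigl\{\bigcup_{A\ne\emptyset}[J_A\le\Delta_A+\gamma_n]\Bigr\}+\gamma_n
$$
for all sources, quantizers, and MACs.

(b) For every linear code $F$ and every $\delta<\Delta(F)$, there are a source, a quantizer, and a single-user channel such that $\overline H(V)<\underline I(X;Y)-\delta$ but $\limsup_n\epsilon_n>0$.
\end{theorem}

Call $F$ \emph{universal} if, for every $K$, the scheme with independent copies of $F$ has $\epsilon_n\to0$ whenever $\overline H(V_A|V_{A^c})<\underline I(X_A;Y|X_{A^c},V_{A^c})$ for all nonempty $A$.

\begin{corollary}\label{co:Main}
(a) We have $\epsilon_n\to0$ if, for all nonempty $A$,
$$
\overline H(V_A|V_{A^c})<\underline I(X_A;Y|X_{A^c},V_{A^c})-\Delta_A.
$$

(b) A linear code $F$ is universal if and only if $\Delta(F)=0$.

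(c) A binary linear code $F$ is universal if and only if, for all $p,p'\in(0,1/2]$ with $\hb(p)<\lambda(\ln2-\hb(p'))$, the scheme with $q(v,u)=u$ has $\epsilon_n\to0$ for a $\mathrm{Bernoulli}(p)$ source and a $\mathrm{BSC}(p')$, where the whole source word and the whole channel output are independently complemented with probability $1/2$.
\end{corollary}

The penalty of \cite{YCQ} is an upper bound on the exact one.

\begin{proposition}\label{pr:Good}
If $F$ is $\delta$-asymptotically good, then $\Delta(F)\le\delta$.
\end{proposition}

The two can be as far apart as possible. In Section \ref{sec:Discussion}, we give codes with $\Delta(F)=0$ that satisfy \eqref{eq:Good} for no $\delta<\lambda\ln|\cU|$.

\begin{remark}
The defect is the least penalty that is valid for all sources, quantizers, and channels. A particular instance may need less. Our bound is asymptotic and gives no rate for $\gamma_n$, so it does not replace the finite-length bound of \cite[Lemma~3.1]{YCQ}. The assumption $l=O(n)$ costs nothing in shaping: if $\lambda\ln|\cU|>\ln|\mathcal X|$, then a quantizer simulates any conditional distribution on $\mathcal X^n$ within total variation $|\mathcal X|^n|\cU|^{-l}\to0$.
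\end{remark}

The proofs are presented in Section \ref{subsec:ProofIII}.

\section{Further Discussions}\label{sec:Discussion}

\subsection{Sparse and Systematic Generator Matrices}

By \cite[Cor.~4.2]{YCQ}, an asymptotically good generator matrix over $\FF_q$ has asymptotic density at least $1-1/q$. For universality, the critical density is only of order $(\ln n)/n$.

\begin{theorem}\label{th:Sparse}
Let $F(v)=vM$, where $M$ is a random $n\times l$ matrix over $\FF_q$.

(a) If $F$ is universal, then the average row weight $\bar w$ of $M$ satisfies $\bar w/\ln n\to\infty$ in probability.

(b) Let the entries of $M$ be independent, each being uniform on $\FF_q$ with probability $\beta_n$ and zero otherwise. If $n\beta_n/\ln n\to\infty$, then $F$ is universal.
\end{theorem}

Sparse random generator matrices are known to achieve the capacity of the BSC and the erasure channel \cite{Kak}. Part (b) covers all correlated sources and all MACs. If $\beta_n\to0$, then a row of $M$ vanishes with probability $e^{-o(n)}$, so \eqref{eq:Good} fails for every $\delta<\lambda\ln q$.

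Systematic codes behave differently. In \cite[Cor.~4.1]{YCQ}, good joint spectra were excluded for systematic codes of rate above $1/|\cV|$. In fact, every positive rate is excluded, even under the weaker requirement of universality.

\begin{proposition}\label{pr:Systematic}
If $F:\cV^n\to\cV^l$ copies its input to $n$ of its output positions, then $\Delta(F)>0$.
\end{proposition}

\subsection{Channel Coding with Arbitrary Memory}

\begin{corollary}\label{co:Channel}
Let $C'$ be a sequence of binary linear codes of length $n$ and rate tending to $R\in(0,1)$, each containing the all-one word. Suppose that its block error probability on the $\mathrm{BSC}(p)$ vanishes whenever $\hb(p)<(1-R)\ln2$. Let $C$ be the subcode of words with first bit $0$. Send $c\in C$ over an arbitrary channel as $X=q_n(\Sigma c+\bar U)$, where $q_n$ is any map, and the interleaver $\Sigma$ and uniform dither $\bar U$ are known to the decoder. If $R\ln2<\underline I(X;Y)$, then the block error probability vanishes.
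\end{corollary}

Abbe and Sandon \cite[Thm.~1]{AS} proved that Reed--Muller codes whose rates converge to a value below the capacity of a BSC have vanishing block error on that BSC. Hence Corollary \ref{co:Channel} applies to them. Compared with \cite{PKCR}, it replaces bit error by block error and finite-state channels by arbitrary ones, such as deletion channels. It uses a full random interleaver, however, so it does not settle the block error of the particular scheme in \cite{PKCR}.

The proofs are presented in Section \ref{subsec:ProofIV}.

\section{Proofs}\label{sec:Proofs}

\subsection{Proofs of Results in Section \ref{sec:Threshold}}\label{subsec:ProofII}

Put $\hC=\Sigma C+D$. Its distribution is invariant under class-preserving permutations, a property we call \emph{exchangeability}. In this subsection, $X$ is uniform on $\hC$, and $(\hC,X)$ is independent of the noise. Observing $X+Z$ is then equivalent, for estimating $Z$, to observing $Z+\hC$.

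Theorem \ref{th:Noise} is proved in three steps. First, an interpolation shows that the equivocation is $o(n)$ (Lemma \ref{le:Equivocation}). Second, the true noise and a posterior sample are shown to make almost the same symbol-by-symbol predictions (Lemma \ref{le:Replica}). Third, the comparison of two such words is reduced to a memoryless test, which the code passes with a margin (Lemma \ref{le:Margin}). We begin with two simple lemmas.

\begin{lemma}\label{le:Basic}
Let $(S,Z)$ be a sample of $\nu$. Then $C$ passes $\nu$ if and only if $C\cap D=\{0\}$ w.h.p.\ and $Z+D$ can be estimated from $(\hC,S,Z+\hC)$ with vanishing error. In that case, w.h.p.\ no $e\in\hC\setminus D$ satisfies $P(Z+e|S)\ge P(Z|S)$.
\end{lemma}

\begin{IEEEproof}
Suppose that $C$ passes $\nu$. If $0\ne d\in C\cap D$, then $Z+\Theta$ and $Z+\Theta+d$ have the same posterior probability, so the conditional error probability is at least $1/2$. Also, $Z+\Theta+\Sigma C$ is a uniformly chosen coset of $\Sigma C$ inside $Z+\hC$, so a decoder that knows $Z+\hC$ can simulate it. This gives both conditions. Conversely, $Z+\Theta+\Sigma C$ determines $Z+\hC$, and it meets $Z+D$ only in $Z+\Theta$ when $C\cap D=\{0\}$.

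For the last claim, let $1-u$ be the posterior probability of the most likely coset of $D$, so that $E[u]\to0$. A word of that coset which is no more likely than some word outside it has posterior probability at most $u$. The event in question therefore has probability at most $(1+|D|)E[u]$.
\end{IEEEproof}

\begin{lemma}\label{le:Mean}
Let $f_s\ge0$, $0\le s\le s_1$, be random variables depending on $n$. Suppose that $\varphi(s)=E[f_s|\hC]$ is continuously differentiable and $\Var(f_s|\hC)\le c\varphi'(s)$, where $c,s_1>0$ are constants. If $f_s\to0$ in probability for each $s$, then $\varphi(0)\to0$ in probability.
\end{lemma}

\begin{IEEEproof}
Let $p_s=\Pr\{f_s>\varepsilon|\hC\}$. If $\varphi(0)\ge2\varepsilon$, then $\varphi\ge2\varepsilon$ throughout, and Cantelli's inequality gives $p_s\ge(1+4c\varphi'/\varphi^2)^{-1}$. Since $\int\varphi'/\varphi^2\le1/(2\varepsilon)$, Jensen's inequality shows that the average of $p_s$ over $s$ is at least $(1+2c/(s_1\varepsilon))^{-1}$. But this average tends to $0$ in mean.
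\end{IEEEproof}

\begin{proofof}{Proposition \ref{pr:Weights}}
For a set $T$ of positions, let
$$
\hC_T=\{e\in\hC\mid e_i\in\Lambda_{k(i)}\text{ for all }i\notin T\}.
$$
Put $D_\Lambda=D\cap\prod_k\Lambda_k^{n_k}$ and $f(T)=\ln(|\hC_T|/|D_\Lambda|)\ge0$. Adding a position to $T$ increases $f$ by an amount in $[0,\ln g]$.

Let $T$ contain each $i$ independently with probability $\rho_{k(i)}+s$. Consider the profile in which $S_i=1\{i\in T\}$, and $Z_i$ is uniform on $G_{k(i)}$ if $i\in T$ and on $\Lambda_{k(i)}$ otherwise. For small $s$, it is passed by $C$. Adding a word of $\hC_T$ does not change the likelihood, so $\hC_T\subseteq D$ w.h.p.\ by Lemma \ref{le:Basic}. Since $T$ contains no entire class w.h.p., we get $f(T)=0$ w.h.p.

The derivative of $\varphi(s)=E[f(T)|\hC]$ is the sum of the expected increments of $f$. The Efron--Stein inequality thus gives $\Var(f|\hC)\le(\ln g)\varphi'(s)$, and $\varphi(0)\to0$ in probability by Lemma \ref{le:Mean}.

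The remaining step is a form of Samorodnitsky's weight bound \cite{Sam}. By convexity,
$$
\ln(1-\theta_k+\theta_ke^a)\le\rho_ka,\qquad0\le a\le\ln g.
$$
Apply this to one position at a time, noting that averaging over a position keeps the other increments in $[0,\ln g]$. We obtain $\ln E_\theta[e^{f(T)}|\hC]\le\varphi(0)$, where $E_\theta$ uses the inclusion probabilities $\theta_{k(i)}$. Finally,
$$
E_\theta[e^{f(T)}|\hC]=1+\frac1{|D_\Lambda|}\sum_{e\in\hC\setminus D_\Lambda}\prod_k\theta_k^{w_k(e)},
$$
and interleaving does not change the weights.
\end{proofof}

The next lemma plays the role that the sharp threshold theorem of Tillich and Z\'emor \cite{TZ} plays for the BSC. By convention, $\nu_k(\cdot|s)$ is uniform when $\nu_k(s)=0$.

\begin{lemma}\label{le:Margin}
Let $h(\nu)<r(C)$ and $\nu_k(x|s)>0$ for all $k,s,x$. Let $\Lambda_k$ be the group of shifts that fix every $\nu_k(\cdot|s)$, and let $w(e)=|\{i\mid e_i\notin\Lambda_{k(i)}\}|$. For a sample of $\nu$, put
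$$
L_i(a)=\ln\frac{\nu_{k(i)}(Z_i|S_i)}{\nu_{k(i)}(Z_i+a|S_i)}.
$$
There are $\theta,\kappa>0$ such that $\sum_{e\in\hC\setminus D}\theta^{w(e)}\to0$ in probability and, w.h.p.,
\begin{equation}\label{eq:Margin}
\sum_iL_i(e_i)>\kappa w(e),\qquad\forall e\in\hC\setminus D.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Since $\sum_k\alpha_k\ln|\Lambda_k|\le h(\nu)$, the first claim follows from Proposition \ref{pr:Weights} with small $\rho_k$. In particular, the least weight on $\hC\setminus D$ tends to infinity in probability.

We couple the sample with a slightly noisier one. Fix $i$ and write $G,\Lambda$ for its groups. For $a\notin\Lambda$, the mean $E[L_i(a)]$ is a positive conditional divergence, so it is at least some constant $m_0>0$. The function $f_i(a)=L_i(a)-E[L_i(a)]$ is $\Lambda$-periodic and vanishes on $\Lambda$. Let $\bar f_i$ be its average over $G$, and define
\begin{align*}
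\pi(x)&=\frac{1+u1\{x\in\Lambda\}}{|G|+u|\Lambda|},\\
p_i(x)&=\pi(x)-\frac{b}{|\Lambda|}\bigl(f_i(-x)-\bar f_i\bigr).
\end{align*}
Choose $b\in(0,1)$ so small that every $p_i$ is a distribution for all $u\in(0,1]$. Then set $u=\min\{1,bm_0/2\}$ and $\chi=b\ln(1+u)<1$.

Draw $Z_i^*\sim p_i$. Since $E[f_i]=0$, its unconditional distribution is $\pi$. For $a\notin\Lambda$,
\begin{align*}
&E\Bigl[\ln\frac{\pi(Z_i^*)}{\pi(Z_i^*+a)}\Bigm|S_i,Z_i\Bigr]\\
&\quad=\bigl(p_i(\Lambda)-p_i(\Lambda-a)\bigr)\ln(1+u)\\
&\quad\le\bigl(u+bf_i(a)\bigr)\ln(1+u)\le\chi\bigl(L_i(a)-m_0/2\bigr).
\end{align*}

Independently for each $i$, replace $(S_i,Z_i)$ by $(s^*,Z_i^*)$ with probability $\tau$, where $s^*$ is a new symbol. For small $\tau>0$, the result is a sample of a profile $\nu'$ with $h(\nu')<r(C)$. Its log-likelihood ratios $L_i'(a)$ are bounded and vanish for $a\in\Lambda$. With $\kappa=\tau\chi m_0/4$, they satisfy
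$$
E[L_i'(a)|S_i,Z_i]\le(1-\tau+\tau\chi)L_i(a)-2\kappa,\qquad a\notin\Lambda.
$$
If \eqref{eq:Margin} fails, select a violating $e$ as a function of $(\hC,S,Z)$. Conditionally, $\sum_iL_i'(e_i)$ has mean at most $-\kappa w(e)$ and variance $O(w(e))$. It is therefore nonpositive with probability $1-O(1/w(e))$. Lemma \ref{le:Basic}, applied to $\nu'$, shows that \eqref{eq:Margin} holds w.h.p.
\end{IEEEproof}

Call a sequence of noises $Z\sim P$ \emph{admissible} if $P(Z)\ge e^{-nr}$ w.h.p.\ for some constant $r<r(C)$. The next proof uses the pinning argument of Montanari \cite{Mon} and of Raghavendra and Tan \cite{RT}.

\begin{lemma}\label{le:Equivocation}
If $Z$ is admissible, then $H(X|\hC,X+Z)=o(n)$.
\end{lemma}

\begin{IEEEproof}
Fix a small $\eta>0$ and integers $m,M$. In each class, set aside between $Mm$ and $(M+1)m$ \emph{reserve} positions, so that the other positions split into blocks of size $m$. Order the positions block by block, with the reserve last. Let $\omega_i$ be the conditional distribution of $Z_i$ given $Z_{<i}$.

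Partition the distributions on each $G_k$ into finitely many cells of $\ell_1$-diameter at most $\eta$, indexed by $s\in\cS$, with representatives $\bar\omega_s$. Let $s_i$ be the cell of $\omega_i$, and let $S^*$ be the sequence $(s_i)$ sorted within each block. Then
\begin{equation}\label{eq:Types}
H(S^*)\le\frac Nm|\cS|\ln(m+1)+O(1).
\end{equation}
Given $Z$, draw independent symbols $Z_i^*\sim\bar\omega_{S_i^*}$.

Let the observation $O_b^j$ consist of $\hC$, $S^*$, the word $X+Z$ on the first $b$ blocks, the word $X+Z^*$ on the later blocks, and the first $jm$ reserve symbols of $X$ in each class. Put
$$
\Phi_b=\frac1M\sum_{j=0}^{M-1}H(X|O_b^j).
$$

\emph{The initial value.} The sum $\ln P(Z)+\sum_iH(\omega_i)$ consists of martingale differences of bounded variance. Hence, for small $\eta$, we have $\sum_iH(\bar\omega_{S_i^*})\le nr'$ w.h.p., with a constant $r'<r(C)$.

Let $\Psi(s)=H(X|\hC,X+Z^*,S^*=s)$, defined for every sequence $s$ by using the noise $\prod_i\bar\omega_{s_i}$. By exchangeability, $\Psi(s)$ depends only on the type of $s$ in each class. It changes by at most $\ln g$ when one entry changes. Suppose that $\sum_iH(\bar\omega_{s_i})\le nr'$ and that the types of $s$ converge along a subsequence. The limit defines a profile $\nu$ with $h(\nu)\le r'$, and $\Psi(s)$ is within $o(n)$ of its average over a sample of $\nu$. That average is $o(n)$ by Lemma \ref{le:Basic} and Fano's inequality. By compactness, $\Psi(s)=o(n)$ uniformly over such $s$. Thus $\Phi_0=o(n)$.

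\emph{One step.} Let $B$ be the $b$th block, and let $R=R^j$ be $O_b^j$ with its part on $B$ removed. Then
\begin{multline}\label{eq:Step}
H(X|O_b^j)-H(X|O_{b-1}^j)\\
=I(X;X_B+Z_B^*|R)-I(X;X_B+Z_B|R).
\end{multline}
Let $\mu_i$ be the distribution of $X_i$ given $R$, and put $\psi(\mu,\omega)=H(\mu*\omega)-H(\omega)$. By subadditivity, the first term on the right of \eqref{eq:Step} is at most $\sum_{i\in B}E[\psi(\mu_i,\bar\omega_{S_i^*})]$.

For the second term, consider
$$
d_j=\sum_{i\in B}H(X_i|R^j)-H(X_B|R^j,Z_B).
$$
This is the mean divergence between the distribution of $(X_B,Z_B)$ given $R$ and the product of the $\mu_i$ with the distribution of $Z_B$ given $R$. Let $B'$ be the next $m$ unrevealed reserve positions in the class of $B$. Permuting $B\cup B'$ in $(\hC,X)$ preserves the joint distribution of all variables, and it changes $R$ only by relabeling $\hC$. So $a_j=H(X_i|R^j)$ is the same for all $i\in B\cup B'$, and the chain rule gives $H(X_{B'}|R^j)\ge ma_{j+1}$. Hence
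\begin{align*}
d_j&=ma_j-H(X_{B'}|R^j)+I(X_{B'};Z_B|R^j)\\
&\le m(a_j-a_{j+1})+H(Z_B|R^j)-H(Z_B|R^{j+1}).
\end{align*}
The average of $d_j$ over $j$ is thus at most $2m(\ln g)/M$.

Given $R$, let $\tilde X_B\sim\prod_{i\in B}\mu_i$ be independent of $Z$. By Pinsker's inequality and the continuity of entropy, replacing $X_B$ by $\tilde X_B$ changes $H(X_B+Z_B|R)$ by at most $\zeta(m,M)$ on average over $j$, where $\zeta(m,M)\to0$ as $M\to\infty$.

Let $\hat\omega_i$ be the distribution of $Z_i$ given $(Z_{<i},S^*)$. The triple $(\hC,X,Z^*)$ is independent of $Z$ given $S^*$. So for $i\in B$, further conditioning on $(R,X)$ or on $R$ does not change $\hat\omega_i$. The chain rule, with conditioning on $Z_{<i}$ and the earlier symbols of $\tilde X_B$, gives
\begin{align*}
H(\tilde X_B+Z_B|R)&\ge\sum_{i\in B}E[H(\mu_i*\hat\omega_i)],\\
H(Z_B|X,R)&=\sum_{i\in B}E[H(\hat\omega_i)].
\end{align*}
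Averaging over $j$ from now on, we obtain
$$
\Phi_b-\Phi_{b-1}\le\sum_{i\in B}E\bigl[\psi(\mu_i,\bar\omega_{S_i^*})-\psi(\mu_i,\hat\omega_i)\bigr]+\zeta.
$$
Given $Z$, the family $(\mu_i)_{i\in B}$ is exchangeable. We may therefore replace each $\psi(\mu_i,\cdot)$ here by $m^{-1}\sum_{i'\in B}\psi(\mu_{i'},\cdot)$, and then undo the sorting of $S^*$. If $\varpi$ is a concave increasing modulus of continuity of $\psi$, it follows that
$$
\Phi_b-\Phi_{b-1}\le\sum_{i\in B}E\bigl[\varpi(\|\bar\omega_{s_i}-\hat\omega_i\|_1)\bigr]+\zeta.
$$

\emph{Summation.} The mean divergences of $\hat\omega_i$ from $\omega_i$ sum to $I(Z;S^*)=H(S^*)$. Also, $H(X|\hC,X+Z)$ exceeds the last $\Phi_b$ by at most $H(S^*)+O(1)$. By Pinsker's and Jensen's inequalities,
\begin{multline*}
\frac1NH(X|\hC,X+Z)\le\varpi\Bigl(\eta+\sqrt{2H(S^*)/N}\Bigr)\\
+\frac{\zeta(m,M)}m+\frac{H(S^*)}N+o(1).
\end{multline*}
Use \eqref{eq:Types}, and let $n\to\infty$, $M\to\infty$, $m\to\infty$, and $\eta\to0$, in this order.
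\end{IEEEproof}

From now on, the positions have their natural order, and $\omega_i(z)$ is the distribution of $Z_i$ given $Z_{<i}=z_{<i}$. Let $Z'$ be a conditionally independent copy of $Z$ given $(\hC,Z+\hC)$. The pairs $(Z,Z')$ and $(Z',Z)$ have the same distribution.

\begin{lemma}\label{le:Replica}
If $Z$ is admissible, has full support, and has a distribution invariant under shifts by $D$, then
$$
E\Bigl[\min_{d\in D}\sum_i\|\omega_i(Z)-\omega_i(Z'-d)\|_1\Bigr]=o(n).
$$
\end{lemma}

\begin{IEEEproof}
Put $Y=X+Z$, and realize $Z'$ as $Y-X'$, where $X'$ is drawn from the posterior of $X$ given $(\hC,Y)$. Let $c=Z'-Z=X-X'$, and let $Q=(Q_k)_k$ be the types of $c$ on the classes.

Fix a large constant $L$, and let $T$ be a set of at most $2N/L$ positions. Replacing $Z_T$ by independent uniform symbols leaves the noise admissible. Lemma \ref{le:Equivocation}, applied to the worst $T$ for each $n$, gives $H(X|\hC,Y_{T^c})=o(n)$ uniformly in $T$. Draw $X''$ from the posterior of $X$ given $(\hC,Y_{T^c})$, and put $c''=X-X''$. By data processing, the divergence of the distribution of $(Z,c)$ from that of $(Z,c'')$ is at most
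$$
I(X;Y_T|\hC,Y_{T^c})=o(n).
$$

Apply a class-preserving permutation of $T$ to $(\hC,X,X'')$, leaving $Z$ fixed. This leaves $Y_{T^c}$ unchanged and preserves the joint distribution. Hence, given $Z$, $c''_{T^c}$, and its own types, $c''_T$ is uniform on its type class. The chain rule for divergence now yields
$$
H(c_T|Z,c_{T^c})\ge E[\ln|\mathcal T(c_T)|]-o(n),
$$
where $\mathcal T(c_T)$ is the set of class-preserving rearrangements of $c_T$.

For a partition into $L$ such sets $T$, the left sides sum to at most $H(c|Z)$. Average over the partition obtained by assigning each position independently to a uniform part. W.h.p., and uniformly in $c$, all parts have size at most $2N/L$, and the types of $c$ on each part are close to $Q$. Therefore
\begin{equation}\label{eq:Independent}
H(c|Z)\ge E\Bigl[\sum_kn_kH(Q_k)\Bigr]-o(n).
\end{equation}

Let $\xi_i$ be the distribution of $(Z_i,c_i)$ given $(Q,Z_{<i},Z'_{<i})$. The mean divergences of $\xi_i$ from $\omega_i(Z)\times Q_{k(i)}$ sum to
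$$
H(Z)+E\Bigl[\sum_kn_kH(Q_k)\Bigr]-H(Z,c|Q).
$$
This is $o(n)$, by \eqref{eq:Independent} and $H(Q)=O(\ln n)$. So, up to a total expected $\ell_1$ error of $o(n)$, we have $\xi_i(x,a)=\omega_i(Z)(x)Q_{k(i)}(a)$. Exchanging $Z$ and $Z'$ shows in the same sense that $\xi_i(x,a)=\omega_i(Z')(x+a)Q_{k(i)}(a)$. Thus
$$
E\Bigl[\sum_i\sum_aQ_{k(i)}(a)\|\omega_i(Z)-\omega_i(Z')(\cdot+a)\|_1\Bigr]=o(n).
$$
Let $d\in D$ take, on class $k$, a most frequent symbol of $Q_k$. This symbol has frequency at least $1/g$, and $\omega_i(Z')(\cdot+d_i)=\omega_i(Z'-d)$ by invariance under $D$. The lemma follows.
\end{IEEEproof}

\begin{proofof}{Theorem \ref{th:Noise}}
If $r>r(C)$, then $C$ does not pass some $\nu$ with $h(\nu)<r$. Given $S$, the noise $Z+\Theta$ lies w.h.p.\ in a set of at most $e^{nr}$ words, so \eqref{eq:Noise} fails.

Now let $0\le r<r_1<r(C)$. It suffices to prove $\Pe(Z^0)\to0$ for every sequence of noises $Z^0$ taking at most $e^{nr}$ values.

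\emph{Smoothing.} Put $Z=Z^0+\Xi+\Theta$, where the $\Xi_i$ are independent, uniform with probability $\varepsilon$ and zero otherwise. A decoder can add $\Xi+\Theta$ by itself, so $\Pe(Z^0)\le\Pe(Z)$. For small $\varepsilon>0$, we have $P(Z)\ge e^{-nr_1}$ w.h.p. Moreover, $\omega_i(z)(x)\ge\varepsilon_0:=\varepsilon/g$, and Lemma \ref{le:Replica} applies. Since $C\cap D=\{0\}$ w.h.p.\ by Lemma \ref{le:Basic}, it suffices to show that $Z'-Z\in D$ w.h.p.

\emph{Labels.} Choose $\eta>0$ with $r_2:=r_1+\eta\sum_k\alpha_k<r(C)$. For $y\in[0,1]$, define the label
$$
s_i(z)=\bigl(\lfloor\eta^{-1}\ln\omega_i(z)(x)+y\rfloor\bigr)_{x\in G_{k(i)}}.
$$
It depends only on $z_{<i}$, and it lies in a finite set $\cS$ independent of $n$ and $y$. For uniform $y$, two distributions $\omega,\omega'\ge\varepsilon_0$ receive different labels with probability at most $\|\omega-\omega'\|_1/(\varepsilon_0\eta)$. By Lemma \ref{le:Replica}, we can fix $y=y_n$ so that, w.h.p., for some $d\in D$, the words $Z$ and $Z'-d$ have $o(n)$ differing labels and $\sum_i\|\omega_i(Z)-\omega_i(Z'-d)\|_1=o(n)$.

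Let $\hat\nu(z)$ be the empirical profile of the pairs $(s_i(z),z_i)$. Distances between profiles are measured by the largest total variation over the classes. By the law of large numbers for martingales, w.h.p.
$$
\hat\nu_k(Z)(s,x)=\frac1{n_k}\sum_{i:k(i)=k}1\{s_i(Z)=s\}\,\omega_i(Z)(x)+o(1),
$$
and the same holds for each $Z'-d$. So, for the $d$ found above, $\hat\nu(Z)$ and $\hat\nu(Z'-d)$ are at distance $o(1)$.

Distributions with the same label have ratios at most $e^\eta$. Bounding the empirical entropy by the cross-entropy to one representative of each label gives
$$
\sum_kn_kH_{\hat\nu_k(z)}(Z|S)\le-\ln P(z)+\eta N.
$$
Hence $\hat\nu(Z)$ is w.h.p.\ at distance $o(1)$ from the compact set
$$
\mathcal K=\{\nu\mid h(\nu)\le r_2,\ \nu_k(s,x)\ge\varepsilon_0\nu_k(s)\ \forall k,s,x\}.
$$

Let $\mathcal E(\nu,\beta)$ be the set of pairs $(z,z')$ such that $z'-z\notin D$, both empirical profiles are within $\beta$ of $\nu$, and at most $\beta N$ labels differ. We claim that each $\nu\in\mathcal K$ has a $\beta=\beta(\nu)>0$ with
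\begin{equation}\label{eq:Claim}
\Pr\{(Z,Z')\in\mathcal E(\nu,\beta)\}\to0.
\end{equation}
Granting this, cover $\mathcal K$ by finitely many balls with centers $\nu$ and radii $\beta(\nu)/2$. Outside an event of vanishing probability, $Z'-Z\notin D$ implies that some $(Z,Z'-d)$ lies in one of the corresponding sets $\mathcal E$. For fixed $d\in D$, this pair has the same distribution as $(Z,Z')$. So \eqref{eq:Claim} proves the theorem.

\emph{Proof of \eqref{eq:Claim}.} Take $\Lambda_k$, $w$, $\theta$, and $\kappa$ from Lemma \ref{le:Margin}. Call $\{i\mid e_i\notin\Lambda_{k(i)}\}$ the \emph{support} of $e$, and define
$$
\sigma(z,z')=\sum_{i\in\text{support of }z'-z}\ln\frac{\nu_{k(i)}(z_i|s_i(z))}{\nu_{k(i)}(z_i'|s_i(z'))}.
$$
This score is antisymmetric, whereas $\mathcal E=\mathcal E(\nu,\beta)$ and the distribution of $(Z,Z')$ are symmetric. Therefore
$$
\Pr\{(Z,Z')\in\mathcal E\}\le2\Pr\{(Z,Z')\in\mathcal E,\ \sigma(Z,Z')\le0\}.
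$$
Since $Z$ is independent of $\hC$, it is enough to show the following, uniformly over $z$ with $\hat\nu(z)$ within $\beta$ of $\nu$: w.h.p.\ there is no $e\in\hC$ with $(z,z+e)\in\mathcal E$ and $\sigma(z,z+e)\le0$.

By exchangeability, the probability of \eqref{eq:Margin} given the sample depends only on the types of the sample. There are thus types converging to $\nu$ for which this probability tends to one. Modify $(s_i(z),z_i)_i$ in at most $2\beta N$ positions to obtain a deterministic sequence having these types. Then \eqref{eq:Margin} holds w.h.p.\ for the modified sequence.

Let $\Omega(e)$ consist of the modified positions and the positions with $s_i(z+e)\ne s_i(z)$. Whether $i\in\Omega(e)$ depends only on $e_{<i}$. The terms of $\sigma(z,z+e)$ and of the sum in \eqref{eq:Margin} agree outside $\Omega(e)$, and they differ by at most $2\ln(1/\varepsilon_0)$ elsewhere. Put $\kappa'=\kappa/(2\ln(1/\varepsilon_0))$. On the event \eqref{eq:Margin}, an offending $e$ must satisfy
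\begin{equation}\label{eq:Bad}
|\Omega(e)|\le3\beta N,\qquad|\Omega(e)\cap\text{support of }e|>\kappa'w(e).
\end{equation}

Fix a word $e^0$ with $w=w(e^0)\ge1$, and reveal $e=\Sigma e^0$ from left to right. Let $T$ consist of the last $\lceil\sqrt\beta N\rceil$ positions of each class, and put $j=\lceil\kappa'w/2\rceil$. Given the past, a position outside $T$ lies in the support with probability at most $w/(\sqrt\beta N)$. So the probability that at least $j$ of the first $\lfloor3\beta N\rfloor$ positions of $\Omega(e)\setminus T$ lie in the support is at most
$$
\binom{\lfloor3\beta N\rfloor}j\Bigl(\frac w{\sqrt\beta N}\Bigr)^j\le\frac{(3\sqrt\beta\,w)^j}{j!}.
$$
The probability that $T$ contains at least $j$ positions of the support is at most $\binom wj(c_1\sqrt\beta)^j$, where $c_1\ge3$ depends only on the $\alpha_k$. Since $j!\ge(j/3)^j$, the event \eqref{eq:Bad} has probability at most
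$$
2\bigl(6c_1\sqrt\beta/\kappa'\bigr)^{\kappa'w/2}\le\theta^w
$$
once $\beta$ is small enough, independently of $w$ and $z$. Given $C$, the union bound over $e^0\in(C+D)\setminus D$ is at most $\sum_{e^0}\theta^{w(e^0)}$. This tends to $0$ in probability by Lemma \ref{le:Margin}, which proves \eqref{eq:Claim}.
\end{proofof}

\begin{proofof}{Theorem \ref{th:Binary}}
Let $r_{\mathrm B}\ge r(C)$ be the restricted threshold, and let $h(\nu)<r_{\mathrm B}$. We show that $C$ passes $\nu$. Choose $p_k\in(0,1/2]$ with $\hb(p_k)\ge H_{\nu_k}(Z|S)$ and $\sum_k\alpha_k\hb(p_k)<r_{\mathrm B}$, taking $p_k=1/2$ only if $H_{\nu_k}(Z|S)=\ln2$. Let $D_0\subseteq D$ consist of the words that vanish on the classes with $p_k<1/2$.

Let $\tilde Z\sim P$ be Bernoulli noise with parameter $p_k+s$ on the classes with $p_k<1/2$ and parameter $1/2$ on the others. Here $0\le s\le s_1$, with $s_1$ so small that $p_k+s_1<1/2$ and the entropy rate stays below $r_{\mathrm B}$. Define
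$$
f_s=\ln\sum_{e\in\hC}\frac{P(\tilde Z+e)}{P(\tilde Z)}-\ln|D_0|\ge0.
$$
By Lemma \ref{le:Basic}, the terms with $e\in D$ carry a fraction $1-o(1)$ of the sum w.h.p. By the law of large numbers, those terms add up to $|D_0|+o(1)$ w.h.p. Thus $f_s\to0$ in probability.

Now fix $\hC$ and put $Y=X+\tilde Z$, so that $\varphi(s)=E[f_s]=H(X|Y)-\ln|D_0|$. Let $i$ have parameter $p<1/2$. Write $Y_{-i}$ for the other outputs, and let $\xi_i\le1/2$ be the smaller posterior probability of $X_i$ given $Y_{-i}$. Then
$$
H(X|Y)=H(X|Y_{-i})+\hb(p)-E[\hb(\xi_i*p)].
$$
The derivative with respect to the parameter of position $i$ is
$$
\hb'(p)-E[(1-2\xi_i)\hb'(\xi_i*p)]\ge2\hb'(p)E[\xi_i].
$$

Let $u_i$ be the posterior probability, given $Y_{-i}$, of the wrong value of $X_i$. Then $E[u_i]=E[2\xi_i(1-\xi_i)]\le2E[\xi_i]$. As a function of $\tilde Z_i$, the quantity $f_s$ is a constant plus $\ln(1-u_i+u_ia)$, where $a=(p/(1-p))^{\pm1}$. Flipping $\tilde Z_i$ therefore changes $f_s$ by $O(u_i)$. Positions with parameter $1/2$ do not affect $f_s$. The Efron--Stein inequality gives $\Var(f_s)=O(\varphi'(s))$, and Lemma \ref{le:Mean} shows that $\varphi(0)\to0$ in probability.

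Next we use the comparison of \cite{Sas}. By Mrs.\ Gerber's lemma \cite{WZ}, the function $x\mapsto\hb(\xi*\hb^{-1}(x))-x$ is convex and nonincreasing for every $\xi$. Let $(S,Z)$ be a sample of $\nu$. Replace the observations $X_i+\tilde Z_i$ (with $s=0$) by $(S_i,X_i+Z_i)$, one at a time. By Jensen's inequality, no replacement increases the equivocation. For fixed $\hC$, we get
$$
H(Z|S,Z+\hC)\le\ln|D_0|+\varphi(0).
$$
The left side equals $H(Z+D|S,Z+\hC)+H(Z|S,Z+D)$. The second summand is at least $\ln|D_0|$, since $P(\cdot|S)$ is invariant under $D_0$. So the first summand tends to $0$ in probability, and $Z+D$ can be estimated with vanishing error. The Bernoulli test also gives $C\cap D=\{0\}$ w.h.p. By Lemma \ref{le:Basic}, $C$ passes $\nu$.
\end{proofof}

\subsection{Proofs of Results in Section \ref{sec:JSCC}}\label{subsec:ProofIII}

For a set $T$ of $K$-tuples, an \emph{$A$-section} is the set of $z_A$ with $(z_A,z_{A^c})\in T$ for a fixed $z_{A^c}$.

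\begin{lemma}\label{le:Terminals}
Let $C_1,\dots,C_K$ be independent, independently interleaved codes with finite thresholds $r_j$. Put $r_A=\sum_{j\in A}r_j$, and fix $\gamma>0$. Let $(Z_1,\dots,Z_K)$ be independent of the codes and interleavers, and supported on a set $T$ whose $A$-sections have at most $e^{n(r_A-\gamma)}$ elements for all nonempty $A$. Then the tuple can be estimated from its $K$ cosets with an error probability that vanishes uniformly over all such distributions.
\end{lemma}

\begin{IEEEproof}
We use induction on $K$, the case $K=1$ being Theorem \ref{th:Noise}. Since $T\ne\emptyset$, we have $r_1\ge\gamma$.

Let $\emptyset\ne A\subseteq\{2,\dots,K\}$ and $A'=\{2,\dots,K\}\setminus A$. Fix $z_{A'}$, and let $T(z_1)$ be the $A$-section at $(z_1,z_{A'})$. Sort the words $z_1$ by decreasing $|T(z_1)|$, and cut them into consecutive groups of at most $M=\lfloor e^{n(r_1-\gamma/2)}\rfloor$ words, all but the last being full.

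For each group, use the first coset to estimate $Z_1$ within the group, by the optimal rule conditional on that group and on $Z_{A'}=z_{A'}$. Let $\mathcal L_A(z_{A'})$ be the union of the sets $T(\hat z_1)$ over these estimates. By Theorem \ref{th:Noise}, the estimate for the true group is correct w.h.p., so $Z_A\in\mathcal L_A(Z_{A'})$ w.h.p. The largest section in a group is at most the average section in the preceding group. Hence, for large $n$,
$$
|\mathcal L_A(z_{A'})|\le e^{n(r_A-\gamma)}+\frac{e^{n(r_1+r_A-\gamma)}}M\le e^{n(r_A-\gamma/3)}.
$$

Condition on the first code, its interleaver, the first coset, and the event that $Z_A\in\mathcal L_A(Z_{A'})$ for all $A$. The induction hypothesis, with $\gamma/3$, recovers $Z_2,\dots,Z_K$. Finally, Theorem \ref{th:Noise} recovers $Z_1$ within its $\{1\}$-section.
\end{IEEEproof}

\begin{proofof}{Theorem \ref{th:Main}}
(a) Put $Z_j=(V_j,U_j)$. Because of the dithers, the $U_j$ are independent and uniform, and $(Z_1,\dots,Z_K,Y)$ is independent of the codes and interleavers. The dither $\bar U_j=U_j-\tilde F_j(V_j)$ identifies the coset of $Z_j$ modulo the interleaved graph of $F_j$.

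Given $(X_{A^c},V_{A^c})$, the output $Y$ is independent of $U_{A^c}$. So Bayes' rule gives
\begin{equation}\label{eq:Bayes}
P(Z_A|Z_{A^c},Y)=e^{nJ_A}\prod_{j\in A}|\cU_j|^{-l_j}.
\end{equation}
Fix $\gamma>0$, and let $r_j=r(\mathrm{rl}(F_j))$. Let $T_y$ be the set of tuples for which $J_A>\Delta_A+\gamma$ for all nonempty $A$ when $Y=y$. By \eqref{eq:Bayes}, for large $n$, its $A$-sections have at most $e^{n(r_A-\gamma/2)}$ elements. Conditioning on $Y=y$ and on membership in $T_y$, we obtain from Lemma \ref{le:Terminals}
$$
\epsilon_n\le\Pr\Bigl\{\bigcup_{A\ne\emptyset}[J_A\le\Delta_A+\gamma]\Bigr\}+o(1),
$$
where the last term depends only on $\gamma$ and the codes. Letting $\gamma=\gamma_n$ tend to $0$ slowly enough proves (a).

(b) There is a profile $\nu$ with $h(\nu)<\lambda\ln|\cU|-\delta$ that $\mathrm{rl}(F)$ does not pass. Let $(S,Z)$ be a sample of it. Take $V$ uniform, $X=(V,U)$, and $Y=(S,X-Z-\Theta)$. The second component of $Y$ is uniform and independent of $(S,Z,\Theta)$. Together with $\bar U$, it reveals exactly the coset of $Z+\Theta$. Given these observations, recovering $V$ is equivalent to recovering $Z+\Theta$. Thus $\epsilon_n=\Pe(Z+\Theta|S)$, which does not tend to $0$.

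On the other hand, $P(X|Y)\ge P(Z|S)/|D|$. By \eqref{eq:Bayes} and the law of large numbers,
$$
\underline I(X;Y)-\overline H(V)\ge\lambda\ln|\cU|-h(\nu)>\delta,
$$
as required.
\end{proofof}

\begin{proofof}{Corollary \ref{co:Main}}
Under the condition in (a), each $J_A$ exceeds $\Delta_A$ by a positive constant w.h.p., so Theorem \ref{th:Main}(a) applies. Part (b) follows from (a) and Theorem \ref{th:Main}(b) with $\delta=0$.

In (c), let $Z$ be the channel noise, including the complementation. The decoder obtains $Y-\bar U=\tilde F(V)+Z$, which identifies the coset of $(V,Z)$, and $\bar U$ is independent of $(V,Z)$. So these problems are exactly the Bernoulli tests with entropy rate below $\lambda\ln2$. The claim follows from (b) and Theorem \ref{th:Binary}.
\end{proofof}

\begin{proofof}{Proposition \ref{pr:Good}}
Let $h(\nu)<r<\lambda\ln|\cU|-\delta$. Given $S$, the noise $Z+\Theta$ lies w.h.p.\ in a set of at most $e^{nr}$ words. By \eqref{eq:Good}, the probability that this set contains another word of the same coset is at most $e^{nr}|\cU|^{-l}e^{n\delta+o(n)}\to0$. Hence $\mathrm{rl}(F)$ passes $\nu$.
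\end{proofof}

\subsection{Proofs of Results in Section \ref{sec:Discussion}}\label{subsec:ProofIV}

\begin{proofof}{Theorem \ref{th:Sparse}}
(a) Fix $\rho_2\in(0,1)$, and choose $\rho_1\in(0,1)$ with $\rho_1+\lambda\rho_2<\lambda$. Apply Proposition \ref{pr:Weights} with $\Lambda_1=\Lambda_2=\{0\}$, and keep only the words $(v,F(v))$ in which $v$ is a unit vector. By Jensen's inequality, $n\theta_2^{\bar w}\to0$ in probability. Thus $\bar w\ge\ln n/\ln(1/\theta_2)$ w.h.p., and $\theta_2\to1$ as $\rho_2\to1$.

(b) Let $(S,Z)$ be a sample of $\nu$, where $h(\nu)<r<\lambda\ln q$. The ensemble is invariant under interleaving. By Lemma \ref{le:Basic}, it suffices to show that w.h.p.\ no $v\ne0$ and $d\in D$ satisfy
\begin{equation}\label{eq:Competitor}
P\bigl(Z+(v,F(v))+d\bigm|S\bigr)\ge P(Z|S).
\end{equation}
Indeed, this forces $\mathrm{rl}(F)\cap D=\{0\}$, and it makes a most likely word of $Z+\hC$ lie in $Z+D$.

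If $v$ has weight $j$, then the symbols of $F(v)$ are independent, each being uniform with probability $1-(1-\beta_n)^j$ and zero otherwise. Fix a large constant $L$.

For $j\beta_n\ge L$, every value of $F(v)$ has probability at most $q^{-l}(1+qe^{-L})^l$. W.h.p., at most $e^{nr}$ words are as likely as $Z$ given $S$. So these $v$ contribute at most $|D|e^{nr}q^{-l}(1+qe^{-L})^l+o(1)$, which vanishes for large $L$.

For $j\beta_n<L$, we use the Bhattacharyya bound
$$
\Pr\{P(Z+e|S)\ge P(Z|S)\}\le\prod_ib_{k(i)}(e_i),
$$
where $b_k(a)=\sum_{s,x}\sqrt{\nu_k(s,x)\nu_k(s,x+a)}\le1$. Since $h(\nu)<\lambda\ln q$, the average of $b_2$ over $\FF_q$ is less than $1$. Also $1-(1-\beta_n)^j\ge j\beta_n(1-e^{-L})/L$. Hence \eqref{eq:Competitor} has probability at most $e^{-cj\beta_nl}$ for a constant $c>0$. These $v$ contribute at most $|D|\sum_{j\ge1}(nq\,e^{-c\beta_nl})^j\to0$.
\end{proofof}

\begin{proofof}{Proposition \ref{pr:Systematic}}
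Let $\pi_b$ be the distribution on $\cV$ that is uniform with probability $b$ and zero otherwise. Since $\lambda\ge1$, there is $b_0\in(0,1)$ with $H(\pi_{1/2})+\lambda H(\pi_{b_0})=\lambda\ln|\cV|$. For $b<b_0$, take $\nu=(\pi_{1/2},\pi_b)$ without side information, and let $(Z^{(1)},Z^{(2)})$ be a sample.

The coset of the sample is identified by $Z^{(2)}-\tilde F(Z^{(1)})$. Given $\tilde F$, this word has $n$ symbols with distribution $\pi_{1/2}*\pi_b$, whose entropy is at most $\ln|\cV|-c$ for some $c>0$ independent of $b<b_0$. The offset $\Theta$ adds $O(1)$ entropy. By Fano's inequality, passing $\nu$ requires $h(\nu)\le\lambda\ln|\cV|-c$. This fails for $b$ close to $b_0$, although $h(\nu)<\lambda\ln|\cV|$. Hence $\Delta(F)>0$.
\end{proofof}

\begin{proofof}{Corollary \ref{co:Channel}}
Take $t=1$ and $n_1=n$. Since $C\cap D=\{0\}$ and $C+D=C'$, Lemma \ref{le:Basic} and Theorem \ref{th:Binary} give $r(C)\ge(1-R)\ln2$. The word $U=\Sigma c+\bar U$ is uniform, and $(U,Y)$ is independent of $\Sigma$. W.h.p.,
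$$
P(U|Y)=2^{-n}\frac{W(Y|X)}{P(Y)}\ge e^{-nr}
$$
for some constant $r<(1-R)\ln2$. The dither identifies $U+\Sigma C$. By Theorem \ref{th:Noise}, applied conditionally on $Y$ and on this event, the decoder recovers $U$, and hence $c$, w.h.p.
\end{proofof}

\section{Conclusion}\label{sec:Conclusion}

In this paper, we show that the threshold of a randomly interleaved linear code against arbitrary noise is determined by memoryless tests. This gives the exact penalty of every linear code in the lossless JSCC scheme of \cite{YCQ}, and hence a necessary and sufficient condition for the scheme to be limit-approaching for all correlated sources and MACs. Table \ref{tab:Summary} compares the results with those of \cite{YCQ}.

Two problems remain. Our proofs use compactness and give no rate of convergence, so finite-length versions would be valuable. They also rely on optimal decoding, and the problem of low-complexity decoding raised in \cite{YCQ} is not addressed here.

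\begin{table}[htbp]
\renewcommand{\arraystretch}{1.3}
\caption{Criteria for linear codes in lossless JSCC for MACs}\label{tab:Summary}
\centering
\begin{tabular}{p{0.75in}p{1.05in}p{1.15in}}
\hline
&\textbf{Good spectrum \cite{YCQ}}&\textbf{Zero defect}\\
\hline
Universality&sufficient&necessary and sufficient\\
Penalty&at most $\delta$&exactly $\Delta(F)\le\delta$\\
Row weight&linear in $n$&$\omega(\ln n)$, which is sharp\\
Systematic&rate at most $1/|\cV|$&no positive rate\\
\hline
\end{tabular}
\end{table}

\end{document}
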